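\documentclass[aip,jcp,preprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bn}{\hat{\boldsymbol\nu}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\begin{document}

\title{Density correlations of interacting active Brownian particles beyond the angular closure and the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the static structure factor $S(q)$ and the collective intermediate scattering function $F(q,t)$ of active Brownian particles whose pair potential is smooth and has a non-negative Fourier transform, as the Gaussian core does.
The available closed expressions rest on an angular-moment closure and a Gaussian linearization.
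We remove the closure and identify the linearized theory as the leading term of an expansion in inverse density at fixed collective coupling.
We prove this expansion to every order for the particle dynamics.
The remainder is uniform in wavevector, time and propulsion speed, and grows at most polynomially with the box size.
The leading term, a frequency integral of a continued fraction, changes two predictions of the closure qualitatively.
Oscillatory relaxation sets in below the P\'eclet number $7/(2q)$ at every coupling strength, whereas the closure threshold diverges with the coupling.
At high activity $S(q)$ tends to one instead of saturating at an interaction-dependent value.
We also obtain the first non-Gaussian correction to $S(q)$ and $F(q,t)$, and reduce it at long wavelengths to one integral over the Gaussian structure factor.
\end{abstract}
\maketitle

%%%
\section{Introduction}
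%%%

Active Brownian particles (ABPs) move at constant speed along a diffusing orientation and interact through ordinary pair forces.
They are the standard model for the structure of self-propelled colloids and for motility-induced phase separation (MIPS)~\cite{Cates}.
Their stationary distribution is unknown, so even the static structure factor $S(q)$ must be extracted from the dynamics, together with the intermediate scattering function $F(q,t)$.

Soriani, Cameron, Markovich and Tjhung~\cite{Soriani} recently obtained both observables in closed form.
They truncated the Dean--Kawasaki equation~\cite{Dean,Kawasaki} after the polarization and linearized it, as was also done in Ref.~\onlinecite{Chun} for a transport coefficient.
They derived an interaction-dependent activity threshold for oscillations of $F(q,t)$, and found agreement with simulations at low activity and long wavelengths.
They left open the effect of higher angular moments and of non-Gaussian terms.
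This leaves two questions: which predictions survive when these are restored, and in what limit does the theory describe the particles exactly?

Several approaches bear on these questions.
For one free ABP, all angular moments can be kept by using Mathieu functions~\cite{Kurzthaler}, whose exceptional points were recently analysed by Boltz and Ihle~\cite{Boltz}.
Poncet \emph{et al.}~\cite{Poncet} wrote the linearized equation for interacting ABPs without a closure, and solved for static correlations in the dilute limit.
Mode-coupling theories reach high densities but need structural input and a factorization approximation~\cite{Liluashvili,Szamel}.
Expansions in the interaction have been developed for run-and-tumble particles~\cite{GarciaMillan,Touzo}.

Error estimates have come from the mathematical theory of mean-field limits.
For passive particles with a fixed domain or confinement, Delarue and Tse~\cite{Delarue} proved uniform-in-time errors of order $1/N$.
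Bernou and Duerinckx~\cite{Bernou} obtained expansions of one-time averages to all orders, mainly at weak coupling.
We borrow two tools from this literature.
One is the orthogonal decomposition of the $N$-body density into ``linear correlations''~\cite{BGS,DSR}, whose hierarchy was studied by Duerinckx and Jabin~\cite{DJ}.
The other is to start the estimates from a crude bound at a high level of the hierarchy~\cite{PPS,DJ}.

In this paper, we first solve the Gaussian theory with all angular moments at arbitrary coupling.
We then prove that it is the first term of an asymptotic expansion of the stationary two-time function of the particles, with no smallness condition on activity or collective coupling.
The proof uses the fact that self-propulsion preserves phase-space volume, so the propulsion speed drops out of every estimate.
Finally, we determine the onset of oscillations and evaluate the first non-Gaussian correction.
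All results are analytical, and we report no simulations.

%%%
\section{Methods}
%%%

We use the model and units of Ref.~\onlinecite{Soriani}.
In a periodic square of side $L$, $N=\rho_0L^2$ particles with coordinates $z_i=(\br_i,\theta_i)$ obey
\begin{equation}
\dot\br_i=v_0\bn_i-\sum_{j\ne i}\boldsymbol\nabla_iV(\br_i-\br_j)+\sqrt{2D_t}\,\boldsymbol\xi_i,
\qquad
\dot\theta_i=\sqrt{2D_r}\,\zeta_i .
\label{eq:model}
\end{equation}
Here $\bn_i=(\cos\theta_i,\sin\theta_i)$, $D_t,D_r>0$, and the noises are independent unit white noises.
The activity is $\Pe=v_0/D_r$.
We write the periodized potential as
\begin{equation}
V(\br)=\frac1N\sum_{\bq}u_qe^{i\bq\cdot\br},\qquad
u_q=\rho_0\widetilde V_q,\qquad g_q=q^2u_q,
\end{equation}
with $\bq\in(2\pi/L)\mathbb Z^2$.
Throughout, $u$ is a \emph{non-negative} radial Schwartz function of $\bq$.
The Gaussian core $V_0e^{-r^2/2}$ has $u_q=2\pi\rho_0V_0e^{-q^2/2}$.

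We expand in $1/\rho_0$ at fixed $u$, which is the usual dense limit for soft particles~\cite{Demery}.
Each pair then interacts weakly, but the collective coupling $u_q/D_t$ is arbitrary.
With $X_\bq=N^{-1/2}\sum_je^{-i\bq\cdot\br_j}$ and $\bq\ne\mathbf0$, the observables are the stationary averages
\begin{equation}
F(\bq,t)=\langle X_\bq(t)X_{-\bq}(0)\rangle,\qquad S(\bq)=F(\bq,0).
\end{equation}

%%%
\subsection{Exact hierarchy for position--orientation correlations}
%%%

A label $\alpha=(\bq,m)$, with $m\in\mathbb Z$, denotes the mode $e_\alpha(z)=e^{-i\bq\cdot\br-im\theta}$.
Labels add componentwise, and a wavevector $\bk$ used as a label means $(\bk,0)$.
For nonzero labels $\alpha_j=(\bq_j,m_j)$ we define
\begin{equation}
H_n=N^{n/2}\Big\langle\prod_{j=1}^ne_{\alpha_j}(z_j)\Big\rangle,\qquad
G_n(t)=N^{n/2}\Big\langle X_{-\bq}(0)\prod_{j=1}^ne_{\alpha_j}(z_j(t))\Big\rangle .
\end{equation}
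Both are set to zero if any label equals $(\mathbf0,0)$, or if $n<0$.
Then $H_0=1$, $G_0=0$, $F(\bq,t)=G_1(\bq;t)$ and $S(\bq)=1+(1-1/N)H_2(\bq,-\bq)$.

Let $\varepsilon=N^{-1/2}$.
Both $Y=H$ and $Y=G$ satisfy exactly (see Appendix~\ref{app:hierarchy})
\begin{equation}
(\partial_t+\sM)Y_n=\sA Y_{n-2}
+\varepsilon\big[(1-n\varepsilon^2)\sB Y_{n+1}+\sC Y_{n-1}\big]
+\varepsilon^2\sE Y_n .
\label{eq:hierarchy}
\end{equation}
Here $\sM=\sum_iM_{\bq_i}$, where $M_{\bq_i}$ acts on the index $m_i$.
If $\bq$ has polar angle $\phi$, then
\begin{equation}
(M_\bq y)_m=(D_tq^2+D_rm^2+g_q\delta_{m0})y_m
+\frac{iv_0q}{2}\big(e^{-i\phi}y_{m-1}+e^{i\phi}y_{m+1}\big).
\label{eq:M}
\end{equation}
With dots standing for the unchanged labels, the other operators are
\begin{align}
\sA Y&=-\sum_{i\ne j}g_{q_i}\delta_{m_i0}\,\delta_{\alpha_i+\alpha_j,0}\,Y(\dots),\\
\sB Y&=-\sum_i\sum_\bk u_k\,(\bk\cdot\bq_i)\,Y(\alpha_i-\bk,\bk,\dots),\\
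\sC Y&=-\sum_{i\ne j}u_{q_i}\delta_{m_i0}\,\bq_i\cdot(\bq_i-\bq_j)\,Y(\alpha_i+\alpha_j,\dots),\\
\sE Y&=n\sum_ig_{q_i}\delta_{m_i0}Y-\sum_{i\ne j}\sum_\bk u_k\,(\bk\cdot\bq_i)\,Y(\alpha_i-\bk,\alpha_j+\bk,\dots).
\end{align}
The $H_n$ are time independent, and they supply the initial values
\begin{equation}
G_n(0)=(1-n\varepsilon^2)H_{n+1}(-\bq,\dots)
+\sum_i\delta_{\alpha_i,\bq}H_{n-1}(\dots)
+\varepsilon\sum_iH_n(\alpha_i-\bq,\dots).
\label{eq:initial}
\end{equation}

Substituting $Y_n=\sum_j\varepsilon^jY_n^{(j)}$ into Eqs.~(\ref{eq:hierarchy}) and (\ref{eq:initial}) determines the coefficients recursively, first in $j$ and then in $n$.
The equations are unchanged under $\varepsilon\to-\varepsilon$, $H_n\to(-1)^nH_n$, $G_n\to(-1)^{n+1}G_n$.
Hence $G_1$ contains only even powers of $\varepsilon$, and we set
\begin{equation}
F^{(j)}(\bq,t)=L^{-2j}G_1^{(2j)}(\bq;t),\qquad S^{(j)}(\bq)=F^{(j)}(\bq,0).
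\end{equation}

%%%
\subsection{Gaussian theory without closure}
%%%

At $\varepsilon=0$ the pair function $h\equiv H_2^{(0)}$ solves $\sM h=\sA1$.
This is the linearized Dean--Kawasaki equation for the pair correlation, Eq.~(B21) of Ref.~\onlinecite{Poncet}.
Its solution vanishes unless the two wavevectors are opposite, and
\begin{equation}
h\big((\bq,m),(-\bq,m')\big)=-2g_q\int_0^\infty(e^{-M_\bq s})_{m0}\,(e^{-M_{-\bq}s})_{m'0}\,ds .
\end{equation}
The function $G_1^{(0)}$ evolves under $e^{-M_\bq t}$ from $\delta_{m0}+h((\bq,m),-\bq)$.
In terms of the density response $R(t)=(e^{-M_\bq t})_{00}$, we therefore have
\begin{equation}
F^{(0)}(q,t)=R(t)-2g_q\int_0^\infty R(t+s)R(s)\,ds,\qquad
S^{(0)}(q)=1-2g_q\int_0^\infty R^2\,ds .
\label{eq:F0time}
\end{equation}

The interaction enters $M_\bq$ as a rank-one term.
The Laplace transform of $R$ thus takes the random-phase form~\cite{Hansen} $\hat R=\hat f/(1+g_q\hat f)$, where $f(t)$ is the scattering function of one free ABP.
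In particular $R$ is real and depends only on $|\bq|$.
Eliminating the angular modes in Eq.~(\ref{eq:M}) one at a time gives
\begin{equation}
\frac1{\hat f(s)}=s+D_tq^2+
\cfrac{v_0^2q^2/2}{s+D_tq^2+D_r+
\cfrac{v_0^2q^2/4}{s+D_tq^2+4D_r+
\cfrac{v_0^2q^2/4}{s+D_tq^2+9D_r+\cdots}}} .
\label{eq:cf}
\end{equation}
Extended evenly in $t$, Eq.~(\ref{eq:F0time}) has the Fourier transform $2\,\mathrm{Re}\,\hat R-2g_q|\hat R|^2$.
Hence
\begin{equation}
F^{(0)}(q,t)=\frac2\pi\int_0^\infty
\frac{\mathrm{Re}\,\hat f(i\omega)}{|1+g_q\hat f(i\omega)|^2}\cos(\omega t)\,d\omega .
\label{eq:F0}
\end{equation}
Keeping only the first fraction in Eq.~(\ref{eq:cf}) amounts to keeping $|m|\le1$, and returns the $S(q)$ and $F(q,t)$ of Ref.~\onlinecite{Soriani}.

The propulsion term in $M_\bq$ is anti-Hermitian.
The vector $y_m=(e^{-M_\bq t})_{m0}$ therefore obeys $-d\|y\|^2/dt\ge2(D_tq^2+g_q)R^2$.
Integrating in time shows that $S^{(0)}$ lies between its passive and ideal-gas values:
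\begin{equation}
\frac{D_t}{D_t+u_q}\le S^{(0)}(q)\le1 .
\label{eq:Sbounds}
\end{equation}

%%%
\subsection{Static and dynamic correlations beyond Gaussian theory}
%%%

Our main result, proved in Appendix~\ref{app:error}, relates these coefficients to the particle dynamics~(\ref{eq:model}).
\emph{For every integer $J\ge1$ there is a constant $C$, depending only on $J$, $u$, $D_t$ and $D_r$, such that if $L\ge1$ and $\rho_0\ge CL^8$, then}
\begin{equation}
\Big|F(\bq,t)-\sum_{j=0}^{J-1}\rho_0^{-j}F^{(j)}(\bq,t)\Big|
\le C\,L^6\Big(\frac{L^8}{\rho_0}\Big)^{J}
\label{eq:main}
\end{equation}
\emph{for all $\bq\ne\mathbf0$, all $t\ge0$ and all $v_0\ge0$.}

The case $t=0$ gives the expansion of $S$.
The case $J=1$ shows that Eq.~(\ref{eq:F0}) is the exact dense limit, with an error of order $1/\rho_0$ in a given box.
The error of the closure, by contrast, persists in this limit.
We have not tried to optimize the powers of $L$.

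The first correction $F^{(1)}=L^{-2}G_1^{(2)}$ follows from four linear equations:
\begin{subequations}\label{eq:loop}
\begin{align}
\sM H_3^{(1)}&=\sB H_4^{(0)}+\sC h,\label{eq:loopa}\\
\sM H_2^{(2)}&=\sB H_3^{(1)}+\sE h,\label{eq:loopb}\\
(\partial_t+\sM)G_2^{(1)}&=\sB G_3^{(0)}+\sC G_1^{(0)},\label{eq:loopc}\\
(\partial_t+\sM)G_1^{(2)}&=\sB G_2^{(1)}+\sE G_1^{(0)}.\label{eq:loopd}
\end{align}
\end{subequations}
Here $H_4^{(0)}$ is the sum of the three pairings $hh$, and $G_3^{(0)}$ is the sum of the three products $G_1^{(0)}h$, as substitution in Eq.~(\ref{eq:hierarchy}) confirms.
We have used $H_1^{(1)}=0$, which holds because $\sB h=0$.
Each equation is solved by integrating its known right-hand side against $e^{-\sM t}=\bigotimes_ie^{-M_{\bq_i}t}$, with the initial values~(\ref{eq:initial}).

%%%
\section{Results and Discussions}
%%%

%%%
\subsection{Onset of oscillations}\label{sec:onset}
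%%%

The relaxation rates in $F^{(0)}$ are eigenvalues $D_tq^2+D_r\lambda$ of $M_\bq$, restricted to modes that are even under reflection about $\bq$.
The reduced rates $\lambda$ depend on two parameters,
\begin{equation}
\Gamma=\frac{\rho_0\widetilde V_qq^2}{D_r},\qquad c=\frac{(\Pe\,q)^2}{4}.
\end{equation}
Let $w_n(\lambda)=n^2-\lambda+c/w_{n+1}(\lambda)$ denote the tails of the continued fraction.

Appendix~\ref{app:onset} proves that there is a threshold $\Pe_c(q)$ with the following properties.
Below it, the slowest rate is real and simple.
In an interval above it, the slowest rates are a complex-conjugate pair and $F^{(0)}(q,t)$ changes sign infinitely often.
The threshold corresponds to the largest $c$ for which
\begin{equation}
(\lambda-1)(\Gamma-\lambda)=c\left[2+\frac{\Gamma-\lambda}{w_2(\lambda)}\right]
\label{eq:threshold}
\end{equation}
has a real root between $1$ and $\min(\Gamma,4)$.

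Dropping the term $1/w_2$ gives the threshold $|1-\Gamma|/(\sqrt2\,q)$ of Ref.~\onlinecite{Soriani}.
That value is too low for $\Gamma<1$, too high for $\Gamma>1$, and unbounded as $\Gamma\to\infty$.
The threshold without closure instead satisfies
\begin{equation}
\Pe_c(q)<\frac{7}{2q}\qquad\text{for every }\Gamma\ge0 .
\label{eq:universal}
\end{equation}
The reason is that at strong coupling the density relaxes quickly and the polarization becomes the slowest mode.
The polarization then oscillates against the \emph{nematic} moment, which the closure discards.

In two limits Eq.~(\ref{eq:threshold}) becomes the characteristic equation for Mathieu functions of parameter $2i\Pe\,q$: the even ones at $\Gamma=0$, and the odd ones as $\Gamma\to\infty$.
Their first double points on the imaginary axis lie at $1.46877\,i$ and $6.92895\,i$~\cite{Blanch}.
The first gives the known free-particle value $\Pe_c\,q=0.7344$~\cite{Boltz}.
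The second shows that $\Pe_c\,q\to3.4645$ at strong coupling, so Eq.~(\ref{eq:universal}) is sharp to about one per cent.

%%%
\subsection{High activity}
%%%

As $\Pe\to\infty$ at fixed $q$, the structure factor of Ref.~\onlinecite{Soriani} saturates at
\begin{equation}
\frac{D_r+2D_tq^2}{D_r+2D_tq^2+g_q}.
\label{eq:plateau}
\end{equation}
This plateau is an artifact of the closure.
Since $\mathrm{Re}\,\hat f(i\omega)\ge0$, we have $|\hat R|\le|\hat f|$ on the imaginary axis.
Averaging over the initial orientation gives $f(t)=e^{-D_tq^2t}\langle J_0(v_0qA_t)\rangle$, where $A_t=|\int_0^t\bn\,ds|$.
Plancherel's theorem and Jensen's inequality then yield
\begin{equation}
0\le1-S^{(0)}(q)\le2g_q\Big\langle\int_0^\infty e^{-2D_tq^2t}J_0(v_0qA_t)^2\,dt\Big\rangle .
\end{equation}
The curve $\int_0^t\bn\,ds$ is continuously differentiable with unit speed, so $A_t$ vanishes only at isolated times.
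By dominated convergence,
\begin{equation}
\lim_{\Pe\to\infty}S^{(0)}(q)=1 .
\label{eq:highPe}
\end{equation}

%%%
\subsection{First non-Gaussian correction at long wavelengths}
%%%

At small $q$ the closure is harmless, and the leading error comes from linearization.
Define $D_e=D_t+v_0^2/(2D_r)$, $D_0=D_e+u_0$, $\int_\bk=\int d^2k/(2\pi)^2$, and
\begin{equation}
P_1=\int_\bk\left\{\frac{2u_k+k\,\partial_ku_k}{4}\big[S^{(0)}(k)-1\big]
-\frac{g_k}{2D_r}\big[(D_t+u_k)S^{(0)}(k)-D_t\big]\right\}.
\label{eq:P1}
\end{equation}
We let $L\to\infty$ in the coefficients and then $q\to0$ at fixed $\tau=q^2t$.
Appendix~\ref{app:long} derives from Eqs.~(\ref{eq:loop}) that
\begin{equation}
F^{(0)}\to\frac{D_e}{D_0}e^{-D_0\tau},\qquad
F^{(1)}\to-\rho_0P_1'\Big(\frac1{D_0}+\tau\Big)\frac{D_e}{D_0}e^{-D_0\tau}.
\label{eq:F1}
\end{equation}
The prime denotes $\partial/\partial\rho_0$ at fixed $V$, so $\rho_0P_1'$ depends on $\rho_0$ and $V$ only through $u$.
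Equivalently, through first order in $1/\rho_0$,
\begin{equation}
F\to\frac{D_e}{P'}\,e^{-P'q^2t},\qquad
P=D_e\rho_0+\tfrac12\widetilde V_0\rho_0^2+P_1 .
\label{eq:hydro}
\end{equation}
By Eq.~(\ref{eq:main}) with $J=2$, higher orders contribute $o(1/\rho_0)$ even if the box grows, provided $L^{22}\ll\rho_0$.

The function $P$ has the form of the mechanical pressure of Solon \emph{et al.}~\cite{Solon}
The first term of $P_1$ is the correlation part of the virial.
The second, which is non-positive by Eq.~(\ref{eq:Sbounds}), is the loss of swim pressure caused by collisions.
A compressibility relation of the type $S(0)=D_e/P'$ was proposed and tested in simulations by Dulaney \emph{et al.}~\cite{Dulaney}
Here it is derived to first order, with $P$ given explicitly by the microscopic parameters.

As a check, set $v_0=0$ and $x=u_k/D_t$.
The second term of $P_1$ vanishes, and an integration by parts gives $P_1=\frac{D_t}2\int_\bk[x/(1+x)-\ln(1+x)]$.
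This is the equilibrium ring-diagram pressure~\cite{Hansen}.

%%%
\subsection{Gaussian-core interactions}
%%%

Reference~\onlinecite{Soriani} uses $V_0=\rho_0=1$, $D_t=0.1$ and $D_r=0.3$.
The coupling is largest at $q=\sqrt2$, where $g_q=4\pi/e$ and $\Gamma\simeq15.4$.
There the closure gives $\Pe_c\simeq7.2$, while Eq.~(\ref{eq:universal}) gives $\Pe_c<2.48$.
The plateau~(\ref{eq:plateau}) is $0.13$, while the limit without closure is $1$.
These numbers compare the two Gaussian theories.
By Eq.~(\ref{eq:main}), the one without closure describes the particles when $\rho_0$ is increased at fixed $\rho_0V_0=1$.
The bound makes no claim at $\rho_0=1$.

The correction~(\ref{eq:P1}) becomes elementary at high activity.
From $\partial_g\hat R=-\hat R^2$ and $|g\hat R|\le1$ we get $|g\,\partial_gS^{(0)}|\le3(1-S^{(0)})$, which vanishes by Eq.~(\ref{eq:highPe}).
Thus, as $\Pe\to\infty$,
\begin{equation}
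P'-D_e\to\rho_0\int d^2r\left[V-\frac{|\boldsymbol\nabla V|^2}{D_r}\right]
=2\pi\rho_0V_0\Big(1-\frac{V_0}{2D_r}\Big).
\end{equation}
Non-Gaussian fluctuations therefore oppose the repulsion and raise $S(0)$.
Taken literally, this formula gives $S(0)>1$ for $V_0>2D_r$, which Eq.~(\ref{eq:Sbounds}) forbids at Gaussian order.
This resembles the effective attraction found for two run-and-tumble particles~\cite{GarciaMillan}.
The sign change lies outside the controlled regime, however, and is only an extrapolation.

%%%
\section{Conclusions}
%%%

For smooth potentials with a non-negative Fourier transform, we have obtained $S(q)$ and $F(q,t)$ without an angular closure.
We have proved that they are the leading terms of an expansion in inverse density that is uniform in time, wavevector and activity.
Keeping all angular moments bounds the oscillation threshold independently of the interaction and removes the high-activity plateau of $S(q)$.
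The first non-Gaussian term corrects both $S(0)$ and the collective diffusivity through the single function~(\ref{eq:P1}).

Three problems remain open.
The remainder bound does not cover $L\to\infty$ at fixed density, so it neither establishes nor excludes MIPS.
Singular potentials such as the Weeks--Chandler--Andersen potential are outside our assumptions.
Finally, we have located the onset of oscillations but have not shown that the slowest mode stays oscillatory at every larger activity.

\section*{Data availability}
No data were generated in this work.

%%%%%
\appendix
%%%%%

%%%
\section{Derivation of the hierarchy}\label{app:hierarchy}
%%%

Integrals over configurations use the uniform probability measure.
The Fokker--Planck operator of Eq.~(\ref{eq:model}) is elliptic with smooth coefficients on a torus.
It therefore has a unique stationary density $\Psi_{\rm ss}$, which is smooth and symmetric under particle exchange.
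Let $\Psi_t$ solve the Fokker--Planck equation with $\Psi_0=X_{-\bq}\Psi_{\rm ss}$.

For $\Psi=\Psi_{\rm ss}$ or $\Psi_t$, put $a_n=\int\Psi\prod_{j\le n}e_{\alpha_j}(z_j)$, now allowing zero labels.
For nonzero labels, $N^{n/2}a_n$ equals $H_n$ or $G_n$, respectively.
A zero label can be deleted, turning $a_n$ into $a_{n-1}$.
The force of particle $j$ on particle $i$ acts on a mode as
\begin{equation}
-\boldsymbol\nabla_iV(\br_i-\br_j)\cdot\boldsymbol\nabla_ie_{\alpha_i}(z_i)
=-\frac1N\sum_\bk u_k(\bk\cdot\bq_i)\,e_{\alpha_i-\bk}(z_i)\,e_\bk(z_j).
\end{equation}
Writing $\sM_{\rm free}$ for $\sM$ at $g=0$, It\^o's formula gives
\begin{align}
(\partial_t+\sM_{\rm free})a_n={}&-\frac{N-n}{N}\sum_i\sum_\bk u_k(\bk\cdot\bq_i)\,a_{n+1}(\alpha_i-\bk,\bk,\dots)\nonumber\\
&-\frac1N\sum_{i\ne j}\sum_\bk u_k(\bk\cdot\bq_i)\,a_n(\alpha_i-\bk,\alpha_j+\bk,\dots).
\end{align}
We take all $\alpha_i\ne0$ and sort the terms by which of the new labels vanish.

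In the first line, $\bk=\mathbf0$ does not contribute.
The case $\alpha_i-\bk=0$ gives $-(1-n/N)g_{q_i}\delta_{m_i0}a_n$, which supplies the $g$ term of $\sM$ and the first term of $\sE$.
The rest is $\sB$.

In the second line, both labels vanishing gives $\sA$, and neither vanishing gives the second term of $\sE$.
If only $\alpha_i-\bk$ vanishes, $N^{-1}a_{n-1}(\alpha_i+\alpha_j,\dots)$ appears with coefficient $-u_{q_i}q_i^2\delta_{m_i0}$.
If only $\alpha_j+\bk$ vanishes, it appears with coefficient $u_{q_j}(\bq_j\cdot\bq_i)\delta_{m_j0}$.
Exchanging $i$ and $j$ in the latter and adding gives $\sC$.
Multiplication by $N^{n/2}$ yields Eq.~(\ref{eq:hierarchy}).

Equation~(\ref{eq:initial}) follows in the same way, by splitting the sum in $X_{-\bq}$ into particles $j>n$ and $j\le n$.

%%%
\section{Proof of the error bound}\label{app:error}
%%%

In this appendix $C$ denotes constants that depend only on $J$, $u$, $D_t$ and $D_r$.
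Set $\gamma=\min(4\pi^2D_t/L^2,D_r)$ and $W_0=\sum_\bk g_k$.
For $L\ge1$, both $1/\gamma$ and $W_0$ are at most $CL^2$.

\emph{Step 1: a bound independent of $N$ and $v_0$.}
Propulsion is divergence free, so minus the divergence of the total drift is
\begin{equation}
W=\sum_{i\ne j}\nabla^2V(\br_i-\br_j)=\sum_\bk g_k\big(1-|X_\bk|^2\big)\le W_0 ,
\end{equation}
where we used $u\ge0$.
Let $\mathcal E(\varphi)=\sum_i\int(D_t|\boldsymbol\nabla_i\varphi|^2+D_r|\partial_{\theta_i}\varphi|^2)$.
Integration by parts in the Fokker--Planck equation gives
\begin{equation}
\frac{d}{dt}\int|\Psi|^2=-2\mathcal E(\Psi)+\int W|\Psi|^2,\qquad
\frac{d}{dt}\int\Psi^4=-3\mathcal E(\Psi^2)+3\int W\Psi^4,
\label{eq:Lp}
\end{equation}
the second identity for real $\Psi$.

The uniform probability measure on the unit circle satisfies the logarithmic Sobolev inequality $\int|\varphi|^2\ln(|\varphi|^2/\|\varphi\|_2^2)\le2\int|\partial_\theta\varphi|^2$~\cite{Weissler}.
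Such inequalities pass to product spaces with the worst constant of the factors~\cite{Gross}.
On configuration space the left side is therefore at most $2\mathcal E(\varphi)/\gamma$.
By Jensen's inequality it is at least $\|\varphi\|_2^2\ln(\|\varphi\|_2^2/\|\varphi\|_1^2)$.
Hence
\begin{equation}
2\mathcal E(\varphi)\ge\gamma\,\|\varphi\|_2^2\ln\big(\|\varphi\|_2^2/\|\varphi\|_1^2\big).
\label{eq:LSI}
\end{equation}

For $\Psi_{\rm ss}$ the time derivatives in Eq.~(\ref{eq:Lp}) vanish.
Taking $\varphi=\Psi_{\rm ss}$ gives $\|\Psi_{\rm ss}\|_2^2\le e^{W_0/\gamma}$.
Taking $\varphi=\Psi_{\rm ss}^2$ then gives $\|\Psi_{\rm ss}\|_4\le e^{W_0/\gamma}$.
Since $\int|X_\bq|^4=2-1/N$, H\"older's inequality gives $\|\Psi_0\|_2\le2e^{W_0/\gamma}$.

The evolution contracts the $L^1$ norm, so $\|\Psi_t\|_1\le\|\Psi_0\|_2$.
The quantity $y=\ln(\|\Psi_t\|_2^2/\|\Psi_0\|_2^2)$ thus obeys $\dot y\le W_0-\gamma y$ with $y(0)=0$.
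Therefore $\|\Psi_t\|_2\le2e^{3W_0/2\gamma}$ for all $t$.

Products of nonzero modes over subsets of the particles are orthonormal.
Let $\|\cdot\|$ be the $\ell^2$ norm over nonzero labels.
Bessel's inequality gives $\binom Nn\|a_n\|^2\le\|\Psi\|_2^2$, and $\binom Nn\ge(N/n)^n$, so
\begin{equation}
\|H_n\|\le n^{n/2}e^{W_0/2\gamma},\qquad
\|G_n(t)\|\le2n^{n/2}e^{3W_0/2\gamma}.
\label{eq:crude}
\end{equation}

\emph{Step 2: estimates for one level of the hierarchy.}
Let $d=\sum_i(D_tq_i^2+D_rm_i^2)\ge n\gamma$ and $\|Y\|_\pm=\|d^{\pm1/2}Y\|$.
The propulsion term is anti-Hermitian and $g\ge0$, so $\mathrm{Re}\langle Y,\sM Y\rangle\ge\|Y\|_+^2$.
If $(\partial_t+\sM)Y=Z$, then
\begin{equation}
\frac d{dt}\|Y\|^2\le-2\|Y\|_+^2+2\|Y\|_+\|Z\|_-\le-n\gamma\|Y\|^2+\|Z\|_-^2 .
\end{equation}
With $[Z]=(n\gamma)^{-1/2}\|Z\|_-$, it follows that
\begin{equation}
\sup_t\|Y\|\le\max\big\{\|Y(0)\|,\ \sup_t[Z]\big\},
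\label{eq:energy}
\end{equation}
and $\|Y\|\le[Z]$ in the stationary case.

Each of $\sA Y$, $\sB Y$, $\sC Y$ and $\sE Y$ is bounded pointwise by an expression $\sum_i|\bq_i|Z_i$.
By the Cauchy--Schwarz inequality, its squared minus norm is at most $D_t^{-1}\sum_i\|Z_i\|^2$.
Put $s=(\sum_\bk k^2u_k^2)^{1/2}\le CL$.
Direct summation gives $\|Z_i\|\le ns\|Y\|$ for $\sA$ and $\|Z_i\|\le2ns\|Y\|$ for $\sC$.
For $\sB$, the Cauchy--Schwarz inequality in $\bk$ gives $\|Z_i\|\le s\|Y\|$.
For $\sE$, the triangle inequality gives $\|Z_i\|\le2n\sum_\bk ku_k\|Y\|\le CnL^2\|Y\|$.
Hence there is a $\kappa$ with $1\le\kappa\le CL^2$ such that
\begin{equation}
[\sA Y],\,[\sC Y]\le\kappa n\|Y\|,\qquad
[\sB Y]\le\kappa\|Y\|,\qquad
[\sE Y]\le\kappa^2n\|Y\| .
\label{eq:ops}
\end{equation}

\emph{Step 3: removing the exponential dependence on $L$.}
Define
\begin{equation}
n_*=\lceil3W_0/2\gamma\rceil+2J+2,\qquad
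\sigma^2=8\kappa n_*\le CL^6,\qquad
\eta=\varepsilon\kappa\sigma .
\end{equation}
Then $\eta^2\le CL^8/\rho_0$.
The hypothesis on $\rho_0$ lets us assume $\eta\le1/8$, which also implies $n_*<N$.

Put $x_n=\sigma^{-n}\|H_n\|$.
For $1\le n<n_*$, Eqs.~(\ref{eq:hierarchy}), (\ref{eq:energy}) and (\ref{eq:ops}) give
\begin{equation}
x_n\le\tfrac18x_{n-2}+\eta\,x_{n+1}+\eta\,x_{n-1}+\eta^2x_n
\le\tfrac12\max_{0\le l\le n_*}x_l .
\end{equation}
The maximum is therefore attained at $l=0$ or $l=n_*$.
We have $x_0=1$, and Eq.~(\ref{eq:crude}) gives $x_{n_*}\le1$ because $8^{n_*/2}\ge e^{n_*}$.

Equation~(\ref{eq:initial}) now gives $\|G_n(0)\|\le\sigma^{n+1}(1+n/\sigma^2+n\varepsilon/\sigma)\le2\sigma^{n+1}$ for $n<n_*$.
We repeat the argument with $x_n=\sup_t\|G_n\|/(2\sigma^{n+1})$, for which $x_n\le\max\{1,\frac12\max_lx_l\}$, $x_0=0$ and $x_{n_*}\le1$.
Altogether,
\begin{equation}
\|H_n\|\le\sigma^n,\qquad \sup_t\|G_n\|\le2\sigma^{n+1},\qquad n\le n_* .
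\label{eq:poly}
\end{equation}

\emph{Step 4: remainders.}
Let $\Delta_n^p=Y_n-\sum_{j<p}\varepsilon^jY_n^{(j)}$, so that $\Delta_n^p=Y_n$ for $p\le0$ and $\Delta_0^p=0$ for $p\ge1$.
Subtracting the equations for the coefficients from Eq.~(\ref{eq:hierarchy}) gives
\begin{equation}
(\partial_t+\sM)\Delta_n^p=\sA\Delta_{n-2}^p
+\varepsilon\sB\Delta_{n+1}^{p-1}+\varepsilon\sC\Delta_{n-1}^{p-1}
+\varepsilon^2\sE\Delta_n^{p-2}-n\varepsilon^3\sB\Delta_{n+1}^{p-3}.
\end{equation}
For $Y=H$ we claim $\|\Delta_n^p\|\le C\sigma^n\eta^p$ whenever $n+\max(p,0)\le2J+2$.
For $p\le0$ this is Eq.~(\ref{eq:poly}).
For $p\ge1$ we use induction on $p$ and then on $n$.
By Eq.~(\ref{eq:ops}), together with $\kappa n\le\sigma^2$ and $n\varepsilon^2\le\eta^2$, each of the five terms on the right has $[\,\cdot\,]\le C\sigma^n\eta^p$.
The stationary form of Eq.~(\ref{eq:energy}) closes the induction.

For $Y=G$ and $n+\max(p,0)\le2J+1$, Eq.~(\ref{eq:initial}) then gives $\|\Delta_n^p(0)\|\le C\sigma^{n+1}\eta^p$.
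The same induction extends this bound to all $t$.
Taking $n=1$ and $p=2J$ bounds the left side of Eq.~(\ref{eq:main}) by $C\sigma^2\eta^{2J}$.
No constant depends on $\bq$, $t$ or $v_0$, which completes the proof.

%%%
\section{Proof of the oscillation threshold}\label{app:onset}
%%%

On even modes $M_\bq=D_tq^2+D_rT$, where $T$ is symmetric and tridiagonal.
Its diagonal is $(\Gamma,1,4,9,\dots)$ and its off-diagonal is $(i\sqrt{2c},i\sqrt c,i\sqrt c,\dots)$.
It is a bounded perturbation of its diagonal, so its spectrum is discrete, has bounded imaginary part and depends continuously on $c$.

For $n\ge1$, let $T_n$ be the submatrix with indices $\ge n$, and let $r_n(t)=(e^{-T_nt})_{nn}$.
This function is real, and
\begin{equation}
|r_n|\le e^{-n^2t},\qquad
\dot r_n=-n^2r_n-c\,r_{n+1}*r_n,\qquad
\frac1{w_n(\lambda)}=\int_0^\infty e^{\lambda t}r_n\,dt
\label{eq:rn}
\end{equation}
for $\mathrm{Re}\,\lambda<n^2$, where $*$ is convolution in time.
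These relations also hold when $T$ is truncated at a finite index.
The truncated $r_n$ converge to the full ones, since the Dyson series in the off-diagonal part converges uniformly and each term is eventually unchanged.
We may thus argue by downward induction on $n$ and pass to the limit.

For real $\lambda<n^2$, such an induction shows that $w_n\ge n^2-\lambda$.
It also shows that $c/w_n=[(n^2-\lambda)/c+1/w_{n+1}]^{-1}$ increases strictly with $c$.

\emph{Step 1: $r_n\ge0$ if $4c\le(2n+1)^2$.}
We use a comparison argument of the kind common in the theory of delay equations~\cite{Gyori}.
At the truncation index the claim is trivial.
Suppose $r_{j+1}\ge0$ for some $j\ge n$, and put $\delta=j+\frac12$ and $\mu=j^2+\delta$.
Then
\begin{equation}
\beta(t)\equiv\delta-c\int_0^te^{\mu s}r_{j+1}(s)\,ds\ge\delta-c/\delta\ge0 .
\end{equation}
By Eq.~(\ref{eq:rn}), $y=e^{\mu t}r_j$ satisfies $\dot y=\beta+\beta*\dot y$ with $y(0)=1$.
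Iterating this Volterra equation gives $\dot y\ge0$, so $r_j\ge0$.

\emph{Step 2: a scalar eigenvalue equation.}
Let $\Gamma\ne1$ and $c>0$, and define
\begin{equation}
(a,b,K)=
\begin{cases}
\big(1,\ \min(\Gamma,4),\ 2ce^{-\Gamma t}+c\,r_2\big),&\Gamma>1,\\
\big(\Gamma,\ 1,\ 2c\,r_1\big),&\Gamma<1 .
\end{cases}
\end{equation}
Eliminate every component except the one with diagonal entry $a$.
The eigenvalues with $\mathrm{Re}\,\lambda<b$ are then the zeros, with multiplicity, of
\begin{equation}
\Phi(\lambda)=a-\lambda+\int_0^\infty e^{\lambda t}K(t)\,dt=
\begin{cases}
1-\lambda+\dfrac{2c}{\Gamma-\lambda}+\dfrac{c}{w_2},&\Gamma>1,\\[2mm]
\Gamma-\lambda+\dfrac{2c}{w_1},&\Gamma<1 .
\end{cases}
\end{equation}
In both cases $\Phi=0$ is Eq.~(\ref{eq:threshold}).
For real $\lambda<b$, $\Phi$ increases strictly with $c$, and it is positive for $\lambda\le a$.

\emph{Step 3: real zeros require bounded $c$.}
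Suppose $\Phi(\lambda)\le0$ for some $\lambda\in(a,b)$.
If $\Gamma<1$, then $2c\le(\lambda-\Gamma)(1-\lambda+c/3)\le\frac14+\frac c3$, so $c\le3/20$.
If $\Gamma>1$, then $c<(\lambda-1)w_2\le(\lambda-1)[4-\lambda+c/(9-\lambda)]$, so
\begin{equation}
c<\frac{(\lambda-1)(4-\lambda)(9-\lambda)}{10-2\lambda}<\frac{49}{16}.
\label{eq:cbound}
\end{equation}
With $\lambda=3+x$, the last inequality reads $\frac14+\frac{15}8x+(5-x)x^2>0$.
This holds because $5-x\ge4$ and $(15/8)^2<4$.

It therefore suffices to consider $c\le1/4$ for $\Gamma<1$, and $c\le4$ for $\Gamma>1$.
In these ranges $K\ge0$ by Step 1, so $\Phi$ is strictly convex.
Moreover, $\Phi$ increases near $b$.
For $1<\Gamma\le4$ it diverges there.
In the other cases, Eq.~(\ref{eq:rn}) gives $\partial_\lambda(c/w_n)\ge(2n+1)^2/c-1$ at $\lambda=n^2$, so $\partial_\lambda\Phi(b)>0$.

For small $c$, $\Phi$ is negative somewhere in $(a,b)$.
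Monotonicity in $c$ thus gives a unique $c_*$ such that $\Phi$ takes negative values for $c<c_*$, has an interior double zero at $c=c_*$, and is positive for $c>c_*$.
Equation~(\ref{eq:cbound}) proves Eq.~(\ref{eq:universal}).
Dropping $1/w_2$ lowers $\Phi$ when $\Gamma>1$ and raises it when $\Gamma<1$, which gives the comparison with the closure.
As $\Gamma\to\infty$, $\Phi\to w_1$ uniformly on $[1,4]$, and $T_1$ is the free operator on the modes $\sin m\theta$.
This gives the odd Mathieu limit.

\emph{Step 4: the smallest real zero is the slowest rate.}
Let $c\le c_*$ and let $\lambda_1$ be the smallest real zero.
By convexity $\partial_\lambda\Phi(\lambda_1)\le0$, with equality only at $c_*$.
Any other zero $\lambda$ with $\mathrm{Re}\,\lambda\le\lambda_1$ would satisfy
\begin{equation}
|\lambda-\lambda_1|=\Big|\int_0^\infty Ke^{\lambda_1t}\big(e^{(\lambda-\lambda_1)t}-1\big)dt\Big|
<|\lambda-\lambda_1|\int_0^\infty tKe^{\lambda_1t}dt\le|\lambda-\lambda_1|,
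\end{equation}
which is impossible.
At $c_*$ the double zero is therefore strictly slower than all other eigenvalues.
Slightly above $c_*$ it splits into two zeros that remain the slowest.
They cannot be real because $\Phi>0$, so they are complex conjugates.

For $\Gamma=1$, degenerate perturbation theory gives $\lambda=1\pm i\sqrt{2c}+O(c)$, so $c_*=0$.

\emph{Step 5: the pair contributes to $F^{(0)}$.}
At $s=-D_tq^2-D_r\lambda$ we have $1/\hat R=D_r[\Gamma-\lambda+2c/w_1(\lambda)]$.
Each member of the pair therefore appears in $R$, with rate $\Lambda=D_tq^2+D_r\lambda$.
By Eq.~(\ref{eq:F0time}), its amplitude in $F^{(0)}$ carries the extra factor $1-2g_q\hat R(\Lambda)$, which can vanish only if $\hat R(\Lambda)$ is real.
Using $|r_1|\le e^{-t}$, we find
\begin{equation}
\big|\mathrm{Im}\,[1/\hat R(\Lambda)]\big|\ge D_r|\mathrm{Im}\,\lambda|\left[1-\frac{2c}{(1+\mathrm{Re}\,\lambda)^2}\right].
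\end{equation}
The bracket is positive at the threshold, and hence just above it.
Indeed, $2c_*\le3/10$ for $\Gamma\le1$, while for $\Gamma>1$ Eq.~(\ref{eq:cbound}) gives $2c_*<6(\lambda-1)<(1+\lambda)^2$.
The long-time tail of $F^{(0)}$ is thus a damped cosine of nonzero amplitude.

%%%
\section{Long-wavelength limit of the first correction}\label{app:long}
%%%

Here $v_0$ is fixed, and norms are taken over angular indices at fixed wavevectors.
Let $Q^2=\sum_iq_i^2$, and let $Y^\perp$ be the part of $Y$ with some $m_i\ne0$.
We call $Y$ \emph{regular} if $Y=O(1)$ and $Y^\perp=O(Q)$, uniformly in wavevectors, $t$ and $L$.

\emph{Step 1: uniform bounds.}
Suppose a source $Z$ is $O(Q)$ and its component with all $m_i=0$ is $O(Q^2)$.
Then $\|Z\|_-=O(Q)$.
Equation~(\ref{eq:energy}), with $D_tQ^2$ in place of $n\gamma$, bounds the solution $Y$.
The part $Y^\perp$ is damped at a rate of at least $D_r$ and driven by terms of order $Q$.
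Hence the stationary solution is regular, and so is any solution with regular initial data.

This applies directly to $h$ and $G_1^{(0)}$.
In $\sB H_4^{(0)}$ and $\sB G_3^{(0)}$, pairing $\alpha_i-\bk$ with $\bk$ forces $\bq_i=\mathbf0$ and contributes nothing.
The other pairings fix $\bk$.
No free sum remains, so $H_3^{(1)}$ and $G_2^{(1)}$ are regular and independent of $L$.

After division by $L^2$, the sums in Eqs.~(\ref{eq:loopb}) and (\ref{eq:loopd}) are Riemann sums of bounded, almost everywhere continuous functions against $u_k\,\bk\cdot\bq$.
They converge to $\int_\bk$, and the terms without a sum drop out.
These sources are $O(q)$, and the symmetrization in Steps 4 and 5 shows that their density components are $O(q^2)$.
Thus $L^{-2}H_2^{(2)}$ and $L^{-2}G_1^{(2)}$ have regular limits.
The same bounds justify taking $q\to0$ under $\int_\bk$.

\emph{Step 2: projection on the slow mode.}
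Write $y[\bn]$ for the combination of $m=\pm1$ components that corresponds to inserting $\bn$ in the average.
For two-label functions the insertion is in the first label.
Define $\ell y=y_0-i\Pe\,\bq\cdot y[\bn]$.
The associated test function $\chi=1-i\Pe\,\bq\cdot\bn$ obeys $(iv_0\bq\cdot\bn-D_r\partial_\theta^2)\chi=v_0\Pe\,(\bq\cdot\bn)^2$.
For regular $y$ it follows that
\begin{equation}
\ell M_\bq y=D_0q^2y_0+O(q^3),\qquad \ell y=y_0+O(q^2).
\label{eq:slow}
\end{equation}
Applying $\ell$ to both labels of $\sM h=\sA1$ gives $S^{(0)}\to S_0\equiv1-u_0/D_0=D_e/D_0$.
Applying it to the equation for $G_1^{(0)}$ gives $F^{(0)}=S_0e^{-D_0\tau}+O(q)$.

\emph{Step 3: response of the pair function.}
Fix $\bk\ne\mathbf0$ and consider the labels $(\bq-\bk,m)$ and $(\bk,m')$ as $q\to0$.
Write $g=g_k$, $\Sigma=\delta_{m0}+\delta_{m'0}$, $I=\delta_{m0}\delta_{m'0}$ and $\bar h=\partial_g(gh)$.
Differentiating $\sM h=-2gI$ with respect to $g$ gives
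\begin{equation}
\sM\bar h=-g\Sigma h-4gI .
\end{equation}
With third label $-\bq$, the two sources in Eq.~(\ref{eq:loopa}) tend to
\begin{equation}
\sB H_4^{(0)}\to-(S_0-1)g\Sigma h,\qquad
\sC h\to-g\Sigma h-4(S_0-1)gI .
\end{equation}
Their sum is $\sM(S_0\bar h-2h)$, so $H_3^{(1)}\to S_0\bar h-2h$.
Equation~(\ref{eq:initial}) then gives $G_2^{(1)}(0)\to S_0\bar h$.

Likewise, up to $o(1)$, the two sources in Eq.~(\ref{eq:loopc}) are $-F^{(0)}g\Sigma h$ and $-4F^{(0)}gI$, with sum $F^{(0)}\sM\bar h$.
The difference $G_2^{(1)}-S_0e^{-D_0\tau}\bar h$ therefore has a source and an initial value that are $o(1)$.
It is damped at a rate of at least $D_tk^2$.
Hence, uniformly in $t$,
\begin{equation}
G_2^{(1)}=F^{(0)}\bar h+o(1).
\label{eq:adiabatic}
\end{equation}

\emph{Step 4: the dynamic source.}
We have
\begin{equation}
L^{-2}\ell\,\sB G_2^{(1)}\to-\int_\bk u_k(\bk\cdot\bq)\Big\{G_2^{(1)}(\bq-\bk,\bk)-i\Pe\,\bq\cdot G_2^{(1)}[\bn](\bq-\bk,\bk)\Big\}.
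\end{equation}
The first term in braces is symmetric under $\bk\to\bq-\bk$.
Its weight may thus be replaced by $\frac12[u_k\bk+u_{|\bq-\bk|}(\bq-\bk)]\cdot\bq$, which equals $\frac12\bq\cdot\boldsymbol\nabla_\bk(u_k\,\bk\cdot\bq)$ to order $q^2$.
Using Eq.~(\ref{eq:adiabatic}) and averaging over the direction of $\bk$, the source becomes
\begin{equation}
-q^2F^{(0)}\int_\bk\Big\{\frac{2u_k+k\partial_ku_k}4\,\bar h(-\bk,\bk)
-\frac{\Pe}2\,u_k\,i\bk\cdot\bar h[\bn](-\bk,\bk)\Big\}+o(q^2).
\label{eq:source}
\end{equation}
The component $m=m'=0$ of $\sM h=-2gI$ reads
\begin{equation}
iv_0\bk\cdot h[\bn](-\bk,\bk)=k^2\big[(D_t+u_k)S^{(0)}(k)-D_t\big].
\end{equation}
At fixed $V$, both $u$ and $g$ are proportional to $\rho_0$, so $u\bar h=\rho_0\partial_{\rho_0}(uh)$.
The integral in Eq.~(\ref{eq:source}) is therefore $\rho_0P_1'$.
By Eqs.~(\ref{eq:loopd}) and (\ref{eq:slow}), the limit of $F^{(1)}$ obeys
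\begin{equation}
\partial_\tau F^{(1)}=-D_0F^{(1)}-\rho_0P_1'\,S_0e^{-D_0\tau}.
\label{eq:ode}
\end{equation}

\emph{Step 5: the static source.}
For $\alpha=(\bq,m)$ and $\beta=(-\bq,m')$, the source of Eq.~(\ref{eq:loopb}) divided by $L^2$ tends to
\begin{equation}
-\int_\bk u_k(\bk\cdot\bq)\big[U(\alpha-\bk,\bk;\beta)-h(\alpha+\beta-\bk,\bk)\big]+(\alpha\leftrightarrow\beta),
\end{equation}
where the exchange also reverses $\bq$, and
\begin{equation}
U(\alpha,\alpha';\beta)=H_3^{(1)}(\alpha,\alpha',\beta)+h(\alpha+\beta,\alpha')+h(\alpha,\alpha'+\beta).
\end{equation}
The function $U$ is symmetric in its first two labels and equals $G_2^{(1)}(0)$ for $\beta=-\bq$.

Apply $\ell$ to both labels.
In the $h$ term the two test functions multiply to $1+O(q^2)$, and the leading part is odd in $\bk$, so this term is $O(q^3)$.
The parts of $U$ with $m'=\pm1$ carry an extra factor of $q$, and are also $O(q^3)$ after symmetrization.
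What remains is Eq.~(\ref{eq:source}) at $t=0$, once for each label.
Equation~(\ref{eq:slow}) then gives $2D_0q^2S^{(1)}=-2q^2\rho_0P_1'S_0+o(q^2)$.
Solving Eq.~(\ref{eq:ode}) with this initial value gives Eq.~(\ref{eq:F1}).

\end{document}
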